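\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Dispersion management for atomic matter waves\\
at the square-root speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a weak sinusoidal lattice of adjustable depth and position
can reproduce the evolution of a matter wave during a time $T$, under any
smooth dispersion relation, in a time of only $T^{1/2+o(1)}$. In
particular, free expansion can be reversed almost quadratically faster
than by switching to a negative effective mass. The result holds for the
full linear Schr\"odinger equation. The error vanishes for large $T$ for
every fixed momentum distribution, even one covering many Brillouin zones,
so that the distortion due to higher order dispersion is absent. The
exponent $1/2$ cannot be lowered by any potential of bounded force.
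\end{abstract}

\pacs{03.75.Be, 03.75.-b, 03.75.Lm}

\maketitle

A wave packet that has expanded freely carries a phase which is quadratic
in momentum and proportional to the expansion time $T$. To undo the
expansion, this phase has to be removed from every momentum component. A
lens achieves this if it is centered on the atomic cloud and covers it
\cite{Ammann97}. A periodic potential needs no such alignment, since it
acts in the same way along the whole waveguide. It is natural to ask how
broad a momentum distribution it can handle, and how fast.

Eiermann et al.\ \cite{Eiermann03} refocused a condensate by moving it to
the edge of the Brillouin zone, where the effective mass is negative. They
also found the limits of this method: the wave packet is distorted once it
overlaps the quasimomenta of infinite mass, and its edges cannot outrun
the maximum group velocity of the band. Later work used a continuous
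change of dispersion \cite{Anker04}, amplitude modulation
\cite{Alberti10} or transfer between bands \cite{Szpak19}. Garreau and
Zehnl\'e \cite{Garreau21} showed how a modulated tilted lattice
synthesizes nearly arbitrary dispersion relations within a model of two
Wannier-Stark ladders. All these schemes work with bands of bounded group
velocity, and therefore need a time proportional to $T$. Time reversal in
kicked lattices \cite{Martin08,Ullah11} is exact only at special
quasimomenta, and recent Floquet engineering in momentum space
\cite{Ronco26} addresses a single one. Theorems on control in arbitrarily
short times \cite{Beauchard24} steer a prescribed state and allow
arbitrarily strong fields. Here we treat a continuum of momenta at once
with a weak lattice, and determine the optimal power of $T$.

We consider noninteracting atoms in a one-dimensional waveguide. In units
where $\hbar$, the mass $m$ and the reciprocal lattice vector $G$ equal
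one,
\begin{equation}\label{eq:H}
H=\frac{p^2}{2}+\Omega(t)\cos[x-\xi(t)],
\end{equation}
with piecewise smooth amplitude $\Omega$ and position $\xi$. Our main
result is the following. \emph{For every smooth real function $E(p)$ there
are lattice pulses, with propagator $U_T$ and duration
$\tau\le T^{1/2+o(1)}$, such that}
\begin{equation}\label{eq:main}
\big\|\big(U_T-e^{-iTE(p)}\big)\Pi_T\big\|\to0,\qquad
\max_t|\Omega|\to0
\end{equation}
\emph{for $T\to\infty$. Here $\Pi_T$ projects onto a set $M_T$ of momenta,
and the part of any bounded interval outside $M_T$ has a length tending to
zero.}

For a wave packet with momentum distribution $w(p)$ the error in norm is
thus at most $o(1)+2(\int_{p\notin M_T}w\,dp)^{1/2}$. This tends to zero
for every fixed $w$, whatever the position and phase profile of the
packet, and the pulses do not depend on the state. For $E=-p^2/2$ they
reverse free expansion. They then act like propagation with an effective
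mass $m_\mathrm{eff}=-m\tau/T$, which is constant across the distribution
and arbitrarily small.

The exponent $1/2$ is optimal. Let $U$ be generated in a time $\tau$ by
any smooth potential, periodic or not, whose force is bounded by $F$. The
Heisenberg equations give $\|p\psi(t)\|\le\|p\psi\|+Ft$, and hence
\begin{equation}\label{eq:upper}
\|xU\psi\|\le\|x\psi\|+\tau\|p\psi\|+F\tau^2/2 .
\end{equation}
Let $\psi$ be normalized, with the norms in Eqs.~(\ref{eq:upper}) and
(\ref{eq:lower}) finite, and suppose that
$\|U\psi-e^{-iTE}\psi\|\le\epsilon$. We take the scalar product of
$xU\psi$ with $e^{-iTE}E'\psi$ and use $xe^{-iTE}=e^{-iTE}(x+TE')$. The
Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:lower}
\|E'\psi\|\,\|xU\psi\|\ge
T\big(\|E'\psi\|^2-\epsilon\|E'^2\psi\|\big)-\|xE'\psi\| .
\end{equation}
For nonconstant $E$, a suitable $\psi$ and small $\epsilon$, the right
hand side grows linearly in $T$, so $\tau$ is at least of order
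$\sqrt{T/F}$. For $E=\pm p^2/2$, a Gaussian at rest with r.m.s.\ momentum
$\Delta p$, and $\epsilon<1/\sqrt3$, we find
\begin{equation*}
\tau\ge[1-o(1)]\sqrt{2(1-\sqrt3\,\epsilon)\,\Delta p\,T/F}.
\end{equation*}
Applied to $U^\dagger$, the same argument bounds the time needed to
refocus a single known wave packet. If $\|p\psi(t)\|$ stays bounded, as in
the lowest band of a lattice of bounded depth and velocity, the last term
of Eq.~(\ref{eq:upper}) can be dropped and $\tau$ is at least of order
$T$.

Our construction rests on two observations. First, a displacement $L$
between two momentum orders produces the relative phase $e^{iLp}$, and by
accelerating one of them it can be reached in a time of order $\sqrt L$.
Second, the phase $TE(p)$ matters only modulo $2\pi$. This freedom reduces
its Fourier representation to $T^{o(1)}$ terms with bounded coefficients.
We combine these observations with known tools: acceleration by Bloch
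oscillations \cite{Dahan96}, cancellation of phases by pairs of adiabatic
passages \cite{Conolly89}, and Fourier synthesis of rotations for spin
ensembles \cite{Pryor07}.

We now give the construction in detail. Fix an integer $P$, a margin
$0<g<1/8$ and an exponent $0<\eta<1/300$. Let $B$ be the power of two with
$T^\eta\le B<2T^\eta$, and set
\begin{equation}\label{eq:par}
u=B^{-51},\qquad a=u^{5/2},\qquad K=\lceil T^{1/2}B\rceil .
\end{equation}
Throughout, $T$ is large. Constants in $O(\cdot)$ may depend on $P$, $g$,
$\eta$, $E$ and the order of a derivative, but not on $T$. The lattice
couples a plane wave $|p\rangle$ only to the ladder of states
$|p+j\rangle$ with integer $j$, and errors are measured in the norm of
this ladder. By unitarity, the errors of successive pulses at most add. We
divide the momentum axis into cells $[c,c+1/4]$, where $4c$ is an integer,
and call $[c+g,c+1/4-g]$ the core of cell $c$.

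The basic pulse is a sweep $S(c,n)$ with integer $1\le n\le K$. The
lattice velocity $v=\dot\xi$ rises at the constant rate $a$ from $c+1/2$
to $c+n-1/4$. The amplitude is zero near both ends. It is ramped smoothly
to $u$ within the first $g/2$ of the velocity range, held there, and
ramped down within the last $g/2$, with a fixed ramp shape. First order
Bragg resonance, $|p-v|=1/2$, occurs for momenta in $[c,c+n-3/4]$ and
$[c+1,c+n+1/4]$. Up to a phase $e^{i\gamma(p)}$ and an error $O(u^{1/3})$,
the sweep acts as follows.

(a) For $p$ in the core of cell $c$ it takes $|p\rangle$ to
$|p+n\rangle$. Run backwards, it takes $|p+n\rangle$ to $|p\rangle$.

(b) For $n=1$ it also takes $|p+1\rangle$ to $|p\rangle$, and so swaps two
cores.

(c) Run in either direction, it leaves $|p\rangle$ in place if $p$ lies in
a core outside the two resonant intervals.

\noindent In each case $\gamma$ is smooth on the core, and
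\begin{equation}\label{eq:tame}
\gamma'=O(t\,p_\mathrm{max}),\qquad \gamma^{(j)}=O(t)\quad(j\ge2),
\end{equation}
where $t$ is the duration and $p_\mathrm{max}-1$ is the larger modulus of
the initial and final momenta. The free evolution $D_t=e^{-itp^2/2}$ obeys
the same bounds. We prove these properties after completing the
construction.

Suppose that cell $c$ is the highest occupied one, and let $q$ lie in its
core. We regard $|q\rangle$ and $|q+1\rangle$ as a two-level system and
define $\sigma_+=|q+1\rangle\langle q|$ and
\begin{equation*}
R_z=\exp[-i(z\sigma_++z^*\sigma_+^\dagger)].
\end{equation*}
In the following identities errors are omitted, and $e^{i\gamma}$ stands
for any phase common to both levels. The swap $X=S(c,1)$ is antidiagonal.
For every diagonal unitary $D$ we therefore have the echo relation
$(XDX)D=D(XDX)=e^{i\gamma}$.

Small rotations are made with a weak Bragg pulse. Choose a smooth, rapidly
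decreasing function $\zeta(t)$ for which
$\int\zeta(t)e^{i(p+1/2)t}dt$ equals one on the core of cell $c$ and zero
outside that cell. We apply $\Omega e^{-i\xi}=2z\zeta(t)$ for
$|t|\le t_1=B^6$. In the interaction picture the matrix element from
$|p\rangle$ to $|p+1\rangle$ is $z\zeta(t)e^{i(p+1/2)t}$. The first term
of the Dyson series thus couples only our two levels, up to a tail
$O(|z|/t_1)$, and all higher terms together are $O(|z|^2)$. The propagator
is $W_z=D_{t_1}R_zD_{t_1}$ with error $O(|z|^2+|z|/t_1)$, and the echo
removes the free evolution:
\begin{equation*}
\tilde W_z=(XD_{t_1}X)\,W_z\,(XD_{t_1}X)=e^{i\gamma}R_z .
\end{equation*}

To make the rotation depend rapidly on $q$, we carry the upper level to
momentum $q+K$ with $S(c+1,K-1)$, wait for a time $t$, and bring it back.
By (a) and (c) this round trip is diagonal,
\begin{equation*}
C_t=C_0\,\mathrm{diag}\big(e^{-itq^2/2},e^{-it(q+K)^2/2}\big).
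\end{equation*}
The phases in $C_0$ need not be known. With $\Delta=Kq+K^2/2$ and
$|t|\le K$, the echo gives
\begin{equation*}
Z_t=XC_{K-t}XC_{K+t}
=e^{i\gamma}\,\mathrm{diag}\big(e^{it\Delta},e^{-it\Delta}\big),
\end{equation*}
where $\gamma$ does not depend on $t$. Conjugation with $Z_t$ multiplies
$z$ by $e^{2it\Delta}$. We put $L=2Kt$, absorb the constant $e^{itK^2}$
into $z$, and obtain the block
\begin{equation}\label{eq:block}
Z_{-t}\tilde W_{z\exp(-itK^2)}Z_t=e^{i\gamma(q)}R_{z\exp(iLq)}
\end{equation}
for any $|L|\le2K^2$. A block contains 16 sweeps and lasts $O(K/a)$. Atoms
in lower cores only acquire a phase. Neither that phase, nor $\gamma(q)$,
nor the duration depends on $z$ or $L$.

Now consider any real function of the form
\begin{equation}\label{eq:theta}
\theta(q)=\sum_{l=1}^{N}z_le^{iL_lq},\quad |z_l|\le\pi,\quad
|L_l|\le TB^2,
\end{equation}
with $N=B^5$. All these $L_l$ are available, since $TB^2\le2K^2$. We apply
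the $N$ blocks with amplitudes $z_l/r$, where $r=B^{11}$. Their generators
add up to that of $R_{\theta/r}$, so apart from the common phase their
product is $R_{\theta/r}+O(N^2/r^2)$. Repeating this $r$ times gives
$R_\theta$. The rotations $R_{\pm i\pi/4}$ are made of $r$ blocks each,
with $L=0$. Since $R_{-i\pi/4}|q\rangle=(|q\rangle-|q+1\rangle)/\sqrt2$,
\begin{equation}\label{eq:imprint}
R_{i\pi/4}R_\theta R_{-i\pi/4}|q\rangle=e^{i\theta(q)}|q\rangle .
\end{equation}
The product formula, the weak pulses and the sweeps contribute the errors
\begin{equation*}
O(N^2/r)+O(N/r+N/t_1)+O(Nru^{1/3})=O(1/B).
\end{equation*}
The duration is $O(NrK/a)=O(\tau_0)$, with $\tau_0=T^{1/2}B^{145}\le T$.

We treat the $8P$ cells in $[-P,P]$ one after another. A bounded number of
swaps $S(c,1),S(c+1,1),\dots$ lifts the chosen cell above all the others,
which move by at most one order. There we imprint a phase $\theta_c$ of
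the form (\ref{eq:theta}), send the cell on one more round trip to a
momentum higher by $K$, with waiting time $t_+$, and undo the swaps in
reverse order. In the same way the cell is then brought below all the
others, sent on a round trip to a momentum lower by $K$, with waiting time
$t_-$, and restored to its place.

The two extra trips remove a large displacement. By Eq.~(\ref{eq:tame}),
the phase that the cell collects in addition to $\theta_c$ has slope
$O(K\tau_0)$ and higher derivatives $O(\tau_0)$. Waiting changes the slope
by $-[K+O(1)]t_++[K+O(1)]t_-$. We can therefore choose nonnegative times
$t_\pm=O(\tau_0)$ such that the slope vanishes at the center of the core.
It is then $O(\tau_0)$ on the whole core. While the other cells are
treated, the cell stays at bounded momenta, so the phase it collects there
also has all derivatives $O(\tau_0)$. The complete sequence lasts
$O(\tau_0)$ and acts on each core as
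\begin{equation}\label{eq:total}
U_T|p\rangle=e^{i\Gamma(p)+i\theta_c(p)}|p\rangle+O(1/B),
\end{equation}
with $\Gamma^{(j)}=O(\tau_0)$ for all $j\ge1$. The essential point is that
$\Gamma$ does not depend on any of the functions $\theta_c$, so it can be
compensated.

It remains to match $\theta_c$, modulo $2\pi$, to $\Phi=-TE-\Gamma$, whose
derivatives on the core are all $O(T)$. We use binary digits, as in
quantum circuits for polynomial phases \cite{Benenti08}. Let $y\in[0,1)$
be the distance of $p$ from the left end of the core, with binary digits
$b_i(y)$. Choose integers $s\ge1+1/\eta$, independent of $T$, and $\ell$
with $TB\le2^\ell<2TB$. On each piece $j/B\le y<(j+1)/B$ that meets the
core, replace $\Phi$ by its Taylor polynomial of degree $s-1$ about $j/B$,
and replace $y$ by $\sum_{i\le\ell}b_i2^{-i}$. The error is
$O(TB^{-s}+T2^{-\ell})=O(1/B)$. Expanding and using $b_i^2=b_i$ gives
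\begin{equation}\label{eq:bits}
\sum_j\sum_{|A|<s}c_{jA}\,I_j(y)\prod_{i\in A}b_i(y).
\end{equation}
Here $I_j$ is the indicator function of the $j$th piece, and $A$ runs over
at most $(\ell+1)^s$ subsets of $\{1,\dots,\ell\}$. The factors
multiplying $c_{jA}$ take only the values zero and one. We may therefore
reduce every coefficient modulo $2\pi$, so that $|c_{jA}|\le\pi$.

The Fej\'er mean of order $M$ of the indicator function of an interval,
extended with period one, takes values in $[0,1]$. It has fewer than $2M$
Fourier coefficients, each of modulus at most one, and its $L^1$ error is
$O(M^{-1}\ln M)$. In $b_i(y)=b_1(2^{i-1}y)$ we replace $b_1$ by its mean
of order $M=\lceil B^{1/s}\rceil$. Since $\sum_jI_j\le1$, this changes
(\ref{eq:bits}) by $O(\ell^sM^{-1}\ln M)$ in $L^1$. We then replace each
$I_j$ by its mean of order $B^2$, at a cost $O(\ell^sB^{-1}\ln B)$. Both
errors tend to zero, because $\ell=O(\ln T)$. The result $\theta_c$ is
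real. It has at most
\begin{equation*}
B(\ell+1)^s\,2B^2\,(2M)^s\le B^5
\end{equation*}
terms, with coefficients bounded by $\pi$ and frequencies bounded by
$2\pi(B^2+sM2^\ell)\le TB^2$. It thus has the form (\ref{eq:theta}), and
$\int|e^{i\theta_c}-e^{i\Phi}|\,dp\le\delta_T$ on the core, with
$\delta_T\to0$.

Let $M_T$ consist of the points in the cores within $[-P,P]$ where
$|e^{i\theta_c}-e^{i\Phi}|\le\sqrt{\delta_T}$. This discards a length of
at most $\sqrt{\delta_T}$ from each core. A ladder contains at most $2P+1$
points of $M_T$, so Eq.~(\ref{eq:total}) bounds the operator norm in
Eq.~(\ref{eq:main}) by $O(1/B+\sqrt{\delta_T})$. The duration is
$O(T^{1/2+145\eta})$ and the amplitude is $O(B^{-11})$. Letting $P$, $1/g$
and $1/\eta$ grow sufficiently slowly with $T$ gives the main result.

We still have to establish the properties of the sweeps. With $\xi(0)=0$,
the transformation
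$\psi=e^{i\int v^2dt/2}e^{-ip\xi}\tilde\psi$ leads to the Hamiltonian
\begin{equation*}
h=\frac{(p-v)^2}{2}+\Omega\cos x
\end{equation*}
in the lattice frame. We use the following consequence of unitarity. If
$\Lambda(t)$ is real, then $e^{-i\int\Lambda dt}\phi(t)$ differs from the
exact solution with the same initial value by at most
$\int\|(h-i\partial_t-\Lambda)\phi\|\,dt$.

In case (c) put $k=p-v(t)$ and $d_j=j(k+j/2)$. The margin $g$ ensures
$|d_{\pm1}|\ge g$, while $d_{\pm2}$ may pass through zero. We take
$\Lambda=k^2/2+\lambda$ and
\begin{gather*}
\phi=|p\rangle+\sum_\pm\big(\alpha_\pm|p\pm1\rangle
+\beta_\pm|p\pm2\rangle\big),\\
\alpha_\pm=-\frac{\Omega}{2d_{\pm1}},\qquad
\beta_\pm=-\frac{\Omega\alpha_\pm}{2}\,\frac{d_{\pm2}}{d_{\pm2}^2+a},\\
\lambda=\frac\Omega2(\alpha_++\alpha_-)=\frac{\Omega^2}{4k^2-1}.
\end{gather*}
The residual $(h-i\partial_t-\Lambda)\phi$ has components only on
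$|p\pm1\rangle$, $|p\pm2\rangle$ and $|p\pm3\rangle$. They are,
respectively,
\begin{gather*}
\tfrac12\Omega\beta_\pm-\lambda\alpha_\pm-i\dot\alpha_\pm,\\
\tfrac12\Omega\alpha_\pm\,a/(d_{\pm2}^2+a)
-\lambda\beta_\pm-i\dot\beta_\pm,\\
\tfrac12\Omega\beta_\pm .
\end{gather*}
We integrate using $dt=|dk|/a$, $|d_{\pm2}|=2|k\pm1|$,
$\alpha_\pm=O(u/(1+|k|))$ and $\lambda=O(u^2/(1+k^2))$. The terms
$\Omega\beta_\pm$, $\lambda\alpha_\pm$ and $\lambda\beta_\pm$ give
$O(u^3a^{-1}\ln a^{-1})$. The Lorentzian gives $O(u^2/\sqrt a)$. The total
variations of $\alpha_\pm$ and $\beta_\pm$ are $O(u)$ and
$O(u^2/\sqrt a)$. For $a=u^{5/2}$ the sum is
$O(u^{1/2}\ln u^{-1})=O(u^{1/3})$, uniformly in $n$. At both ends
$\phi=|p\rangle$. In the laboratory frame
$\gamma=-p^2t/2-\int\lambda\,dt$, which satisfies Eq.~(\ref{eq:tame}).

In cases (a) and (b) the atom follows an eigenvector $\chi$ of $h$, chosen
real in the plane wave basis, with eigenvalue $\mu$. In case (a) this is
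the lowest band, which connects $|p\rangle$ to $|p+n\rangle$. In case (b)
it is the second band, within $1/4$ of the zone edge, which connects
$|p+1\rangle$ to $|p\rangle$. By degenerate perturbation theory the
splitting of these bands at a distance $\kappa$ from the zone edge is
$\sqrt{\kappa^2+\Omega^2}+O(\Omega^2)$, and all other bands stay at a
distance of order one. The gap is thus at least $u/2$ everywhere. It is of
order one on the ramps and at their end points, where $|\kappa|\ge g/2$.

We use the standard higher order adiabatic expansion \cite{Nenciu93},
keeping track of the small gap. Let primes now denote derivatives with
respect to $at$, and let $Q$ be the inverse of $h-\mu$ on the complement
of $\chi$, with $Q\chi=0$. Starting from $\chi_0=\chi$, define
\begin{gather*}
\mu_j=-i\langle\chi|\chi_{j-1}'\rangle,\\
\chi_j=Q\Big(i\chi_{j-1}'+\sum_{l=1}^{j-1}\mu_l\chi_{j-l}\Big).
\end{gather*}
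The derivatives of $h$ are uniformly bounded relative to $h$. The contour
integrals of the resolvent that represent $|\chi\rangle\langle\chi|$ and
$Q$ then show that $Q=O(1/u)$ and that each derivative costs at most a
factor $O(1/u)$. By induction, $\chi_j=O(u^{-2j})$ and
$\mu_j=O(u^{1-2j})$, with the same rule for their derivatives. For
$\varphi=\sum_{j=0}^\nu a^j\chi_j$ all orders up to $a^\nu$ cancel, and
\begin{equation}\label{eq:residual}
\Big(h-i\partial_t-\mu-\sum_{j=1}^\nu a^j\mu_j\Big)\varphi
=O(a\,u^{\nu/2-1}).
\end{equation}
We set $\phi=\varphi/\|\varphi\|$ and
$\Lambda=\langle\phi|(h-i\partial_t)\phi\rangle$, which is real. The
residual $(h-i\partial_t-\Lambda)\phi$ is orthogonal to $\phi$. Since
$\|\varphi\|\ge1$, it is no larger than the right hand side of
Eq.~(\ref{eq:residual}). Over the duration $t\le n/a$ the error is
$O(nu^{\nu/2-1})$. As $n\le T$ and $u\le T^{-\eta}$, this is $O(u)$ for a
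fixed $\nu\ge4+2/\eta$. Near both ends $\Omega=0$, so $\phi$ is there the
required plane wave, up to a sign that is constant on the core.

In the laboratory frame $\gamma$ is the sum of $-\int\Lambda\,dt$ and a
term linear in $p$ with slope $-\xi(t)=O(t\,p_\mathrm{max})$. On the ramps
the gap is of order one, so all derivatives of $\Lambda$ with respect to
$p$ are $O(1)$. Between the ramps $\Lambda$ depends only on $p-v$. The
derivative of this part of $\int\Lambda\,dt$ with respect to $p$ is
therefore $\pm1/a$ times the difference of the values of $\Lambda$ at its
two end points, where the gap is again of order one. All derivatives of
$\int\Lambda\,dt$ are thus $O(1/a)=O(t)$, which proves
Eq.~(\ref{eq:tame}). Nothing in the argument depends on the direction of
the sweep. This completes the proof.

The range of validity of the result deserves comment. Since
Eq.~(\ref{eq:main}) is an operator bound, it also applies to thermal
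clouds, and three orthogonal lattices reverse free expansion in three
dimensions. On the other hand, the statement is asymptotic. The powers of
$B$ were chosen to keep the proof short, and the sequence as given is far
too long to compete with Ref.~\cite{Eiermann03} at the parameters of that
experiment. We make no claim for the vanishing fraction of momenta outside
$M_T$. Atom-atom interaction and spontaneous emission are not included.
The lattice has to reach velocities of order $T^{1/2+o(1)}$, but by
Eq.~(\ref{eq:lower}) every scheme this fast must bring atoms to comparable
speeds. Whether the factor $T^{o(1)}$ in the duration can be replaced by a
constant remains open.

In conclusion, the narrow bandwidth and the linear time cost of dispersion
management are properties of the effective mass method and are not imposed
by the periodic potential. A single weak standing wave can impose any
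smooth dispersion relation on a matter wave of any fixed momentum
distribution. The shortest time in which it can reproduce or reverse a
dispersive evolution of duration $T$ is $T^{1/2+o(1)}$, and no potential
of bounded force achieves a smaller exponent.

\end{document}
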